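\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\proj}{\mathrm{(proj)}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Two tilts between ${\sf M}_{12}$ and $\SL_3(3)$ in characteristic $3$}
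\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koshitani and Okuyama that the principal
$3$-blocks of ${\sf M}_{12}$ and $\SL_3(3)$ are splendidly Rickard equivalent.
The ternary Golay code and the trivial module match four of the eight simple modules,
and one elementary tilt of each block accounts for the other four.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that two finite groups share a Sylow $p$-subgroup $P$ and induce the same fusion
on it. When $P$ is abelian, Brou\'e's conjecture predicts that their principal $p$-blocks
are derived equivalent. For non-abelian $P$ this can fail, and the extraspecial group
$p_+^{1+2}$ is a natural first case to examine; see \cite{Usa01,AE}.
The Mathieu group ${\sf M}_{12}$ and $\SL_3(3)$ form such a pair for $p=3$.
Usami \cite{Usa01} found a perfect isometry between their principal blocks, and Koshitani
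and Okuyama \cite{KO26} recently obtained the following result, of which we give a new proof.

\begin{Theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $3$. Then the principal blocks
of $k{\sf M}_{12}$ and $k\SL_3(3)$ are splendidly Rickard equivalent.
\end{Theorem}

As is observed in \cite{KO26}, this settles a question of Murphy \cite{Mur23}.

\begin{Corollary}\label{HH}
The first Hochschild cohomology groups of these two blocks are isomorphic Lie algebras.
\end{Corollary}

The proof in \cite{KO26} starts from a stable equivalence $F$ given by a Scott module.
It determines the images of all eight simple ${\sf M}_{12}$-modules from earlier calculations
of Loewy series and Green correspondents, notably \cite{Kos87,KW99}. It then lifts these
images to complexes and checks the hypotheses of Rickard's theorem \cite[Theorem 6.1]{Ric02}.

We keep the functor $F$, but need none of those calculations. Our data are the two
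decomposition matrices and a few facts from the Atlas. There are two main simplifications.
First, the ternary Golay code, restricted to $\AGL_2(3)$, is the space of quadratic functions
on the affine plane, and this gives $F(15)$ and $F(34)$ at once.
Secondly, we tilt both blocks and meet in the middle. The images of the $45$-dimensional simple
modules, which are the hardest part of \cite{KO26}, are then never computed. It is enough to
recognise the preimage of the natural $\SL_3(3)$-module, and this is done inside a Nakayama
algebra with two simple modules.

Several ingredients come from elsewhere. The choice of $F$, the comparison of restrictions to
$\AGL_2(3)$, and the description of $F(10)$ as the heart of a permutation module are in
\cite{KO26}. Lifting a stable equivalence by elementary tilts and Linckelmann's theorem is
Okuyama's method \cite{Oku97}; see also \cite{Ric02,Dug15}. That such a lift is splendid is
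known \cite{Hol03}. Passing to an algebra $eAe$ in a lifting problem is an idea of Hu and Xi
\cite{HX18}. The link between the Golay code and the affine plane of order $3$ is classical
\cite{CS99}. The extension of Theorem~\ref{main} to the automorphism groups, also given in
\cite{KO26}, is not treated here.

\section{Conventions and the plan of the paper}

The field $k$ is algebraically closed of characteristic $3$. Algebras are finite-dimensional
over $k$, and modules are finitely generated right modules. We write $\tp X=X/\rad X$, $\soc X$,
$P(X)$ and $X^*$ for the top, socle, projective cover and $k$-dual of $X$. The notation
$X\mid Y$ says that $X$ is isomorphic to a direct summand of $Y$. Induction and restriction
are $\up$ and $\dn$, and $k\Sigma$ is the permutation module on $\Sigma$.
If $\Sigma$ is transitive and $3$ divides $|\Sigma|$, the \emph{heart} of $k\Sigma$ is the
sum-zero submodule modulo the constants.

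The stable category of a symmetric algebra is the quotient of its bounded derived category by
the perfect complexes. So it makes sense to say that two complexes are \emph{stably isomorphic}.
We use the following results of Rickard \cite{Ric89,Ric91}. A tilting complex over a symmetric
algebra has a symmetric endomorphism algebra, and it is the restriction of a two-sided tilting
complex. A two-sided tilting complex between symmetric algebras is stably isomorphic to a
bimodule inducing a stable equivalence of Morita type.

Let $G$ and $H$ be finite groups with a common Sylow $3$-subgroup $P$, and let $A$ and $B$ be
the principal blocks of $kG$ and $kH$. We identify $(kG,kH)$-bimodules with
$k(G\times H)$-modules, and write $\Delta L$ for the diagonal copy of a common subgroup $L$.
A \emph{splendid Rickard equivalence} \cite{Ric96} is given by a bounded complex $X^\bullet$ of
$(A,B)$-bimodules whose terms are relatively $\Delta P$-projective $3$-permutation modules,
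such that $X^\bullet\otimes_B(X^\bullet)^*$ and $(X^\bullet)^*\otimes_AX^\bullet$ are homotopy
equivalent to $A$ and $B$ as complexes of bimodules.
The Scott module $\Sc(G\times H,\Delta P)$ is the indecomposable summand of
$k_{\Delta P}\up^{G\times H}$ with a trivial quotient. It is self-dual with vertex $\Delta P$,
and it is a summand of $kG\otimes_{kL}kH$ for every common subgroup $L\geq P$.
The Brauer quotient of $M$ at a $3$-subgroup $R$ is $M(R)$; see \cite{Bro85}.

Section~\ref{general} contains the general lemmas, Section~\ref{standing} constructs $F$, and
Section~\ref{tables} records what we use from the character tables.
The simple modules are treated in Sections~\ref{four}--\ref{three}, and the pieces are put
together in Section~\ref{proofs}.

\section{The general tools}\label{general}

\begin{Notation}\label{J}
Let $J$ be a set of isomorphism classes of simple modules over a symmetric algebra.
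We write $\ell_J(X)$ for the number of composition factors of $X$ that lie in $J$.
We call $X$ \emph{$J$-bounded} if all simple summands of $\tp X$ and $\soc X$ lie in $J$.
For $S\in J$, a \emph{$J$-quotient} of $P(S)$ is a $J$-bounded quotient $X$ of $P(S)$ with
\[\ell_J(X)=\ell_J(P(S))-1.\]
A \emph{$J$-submodule} of $P(S)$ is a $J$-bounded submodule satisfying the same equation.
\end{Notation}

\begin{Lemma}[{Linckelmann \cite[Theorem 2.1]{Lin96}}]\label{Lin}
Let $A$ and $B$ be indecomposable non-simple symmetric algebras. A bimodule inducing a stable
equivalence of Morita type between them has the form $M\oplus\proj$ with $M$ indecomposable.
For each simple $A$-module $S$, the module $S\otimes_AM$ is indecomposable and non-projective.
If all these modules are simple, then $M$ induces a Morita equivalence.
\end{Lemma}

The next lemma is a form of Okuyama's lemma \cite{Oku97}; compare \cite[\S5]{Dug15}.

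\begin{Lemma}\label{tilt}
Let $\Lambda$ be a symmetric algebra and $J$ a set of simple $\Lambda$-modules.
\begin{enumerate}
\item For $S\in J$, the module $P(S)$ has at most one $J$-quotient.
\item Suppose that $P(S)$ has a $J$-quotient $X_S$ for each $S\in J$. Then there are a symmetric
algebra $\Gamma$ and a two-sided tilting complex of $(\Gamma,\Lambda)$-bimodules which takes the
simple $\Gamma$-modules, up to stable isomorphism, to the $X_S$ with $S\in J$ and the simple
$\Lambda$-modules outside $J$.
\item Statement \textup{(ii)} also holds with $J$-submodules in place of $J$-quotients.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $X_S=P(S)/U_S$ be a $J$-quotient. The only composition factor of $U_S$ in $J$ is its
socle $S$. If $U\subseteq P(S)$ and $\ell_J(U)=1$, then the image of $U$ in $X_S$ has no
composition factor in $J$, so it is zero. Thus $U_S$ is the largest submodule of $P(S)$ with
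$\ell_J=1$.

(ii) For $S\in J$ put $T_S=P(S)[1]$ and $Y_S=U_S[1]$. Note that $Y_S$ is stably isomorphic to
$X_S$. For a simple module $S\notin J$, let $R_S$ be the smallest submodule of $P(S)$ with
$\ell_J(P(S)/R_S)=0$. All summands of $\tp R_S$ lie in $J$. Put
\[T_S=\bigl(P(R_S)\to P(S)\bigr)\ \text{ in degrees $-1$ and $0$},\qquad Y_S=S.\]
The $T_S$ are indecomposable and generate the perfect complexes; let $T$ be their sum.
Every map $P(S')\to P(S)$ with $S'\in J$ and $S\notin J$ has image in $R_S$. Hence
$\Hom(T,T[1])=0$. Since $\Lambda$ is symmetric, $\Hom(T,T[-1])$ is dual to this space.
So $T$ is a tilting complex, and we take $\Gamma=\End(T)$.

It remains to show that $\Hom(T_S,Y_{S'}[n])$ is $k$ for $S=S'$ and $n=0$, and is zero otherwise.
This is immediate unless $S\notin J$ and $S'\in J$. In that case we must show that
\[\Hom_\Lambda(P(S),U_{S'})\longrightarrow\Hom_\Lambda(P(R_S),U_{S'})\]
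is bijective. A map in the kernel has an image with $\ell_J=0$, so it is zero.
Conversely, a map $P(R_S)\to U_{S'}$ has image in the socle, so it factors through $R_S$.
It therefore extends to a map $P(S)\to P(S')$. The image of this extension has $\ell_J\leq1$,
and so lies in $U_{S'}$.

(iii) Apply (ii) to $\Lambda^{\mathrm{op}}$ and take $k$-duals.
\end{proof}

\begin{Lemma}\label{lift}
Let $A$, $B$ and $M$ be as in Lemma~\ref{Lin}. Let $Y_A$ and $Y_B$ be two-sided tilting complexes
of $(A_1,A)$- and $(B_1,B)$-bimodules. Suppose that $-\otimes_AM$ takes the image of each simple
$A_1$-module to the image of a simple $B_1$-module, up to stable isomorphism.
Then there is a bounded complex $X^\bullet$ of $(A,B)$-bimodules, with $X^0=M\oplus\proj$ and all
other terms projective, such that $X^\bullet\otimes_B(X^\bullet)^*$ and
$(X^\bullet)^*\otimes_AX^\bullet$ are homotopy equivalent to $A$ and $B$.
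\end{Lemma}

\begin{proof}
The complex $Y_A\otimes^{\mathbf L}_AM\otimes^{\mathbf L}_BY_B^{-1}$ is stably isomorphic to an
indecomposable bimodule $M_1$ which induces a stable equivalence of Morita type and preserves
simple modules. By Lemma~\ref{Lin}, $M_1$ induces a Morita equivalence. Hence
$Y=Y_A^{-1}\otimes^{\mathbf L}_{A_1}M_1\otimes^{\mathbf L}_{B_1}Y_B$ is a two-sided tilting
complex stably isomorphic to $M$.

By truncating a projective resolution, represent $Y$ by a bounded complex whose terms are all
projective except for one, say $U$, in a degree $n\leq0$. If $n<0$, embed $U$ in an injective
bimodule $I$. Replace $U$ by $I$, and replace the next term $U'$ by the pushout of
$I\leftarrow U\to U'$. The new complex is quasi-isomorphic to the old one. As injective bimodules
are projective, its exceptional term is in degree $n+1$. Repeating this, we reach a complex
$X^\bullet$ with exceptional term $X^0$. This term is stably isomorphic to $M$, so it is
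$M\oplus\proj$.

All terms of $X^\bullet$ are projective on each side, so $(X^\bullet)^*$ represents $Y^{-1}$.
Thus $X^\bullet\otimes_B(X^\bullet)^*$ has cohomology $A$, concentrated in degree $0$.
Its terms in the other degrees are projective and injective bimodules. They split off in
contractible summands, starting from the two ends, and this leaves $A$.
The other product is treated in the same way.
\end{proof}

\section{Standing notation and the functor $F$}\label{standing}

\begin{Notation}\label{groups}
For the rest of the paper $G={\sf M}_{12}$ and $H=\SL_3(3)\cong\PGL_3(3)$, with principal blocks
$A$ and $B$. We take the following facts from \cite{Atlas} and \cite[Chapters 10 and 11]{CS99}.
\begin{itemize}
\item The group $G$ has two $5$-transitive actions of degree $12$, on sets $\Sigma_1$ and
$\Sigma_2$. The stabiliser of a $3$-subset of $\Sigma_i$ is a maximal subgroup isomorphic to
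$\AGL_2(3)$, and acts naturally on the other nine points. This gives two conjugacy classes of
subgroups. The maximal parabolic subgroups of $H$ likewise form two classes of subgroups
isomorphic to $\AGL_2(3)$.
\item Each of $G$ and $H$ has two classes of elements of order $3$. For one class the centraliser
has order $54$. For the other it is $C_3\times\mathfrak A_4$ in $G$ and $C_3\times C_3$ in $H$.
\end{itemize}
Let $N_1\leq G$ be the stabiliser of a $3$-subset of $\Sigma_1$. Identify the other nine points
with the affine plane $x_3=1$ in $\mathbb F_3^3$. Then $N_1=\AGL_2(3)$ is also a maximal parabolic
subgroup of $H$. Let $P\cong3_+^{1+2}$ be a Sylow $3$-subgroup of $N_1$, let $Z=\langle z\rangle$
be its centre, and let $K=N_{N_1}(P)$. The group $K$ is a Borel subgroup of $H$, of order $108$.
Comparing orders, we get
\[K=N_G(Z)=N_H(Z)=N_G(P)=N_H(P),\qquad C:=C_K(Z)=C_G(Z)=C_H(Z).\]

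The group $K$ has exactly two normal subgroups of order $9$, namely $Q_1=O_3(N_1)$ and one more,
$Q_2$. In $G$ and in $H$, a copy of $\AGL_2(3)$ that lies in the second class and contains $P$
also contains $K$, by order. It is therefore the normaliser of $Q_2$.
Choose an involution $t\in K$ inverting $Q_2$. Each of $N_G(Q_2)$ and $N_H(Q_2)$ is the semidirect
product of $Q_2$ with the centraliser of $t$ in it, and this centraliser maps isomorphically onto
$\Aut(Q_2)$. So there is a unique isomorphism $N_G(Q_2)\to N_H(Q_2)$ fixing $t$ and each element
of $Q_2$. It is the identity on $K=Q_2\rtimes C_K(t)$. We use it to identify the two normalisers,
and call the resulting common subgroup $N_2$.

Finally, $M=\Sc(G\times H,\Delta P)$. This is an $(A,B)$-bimodule, projective on each side, and
$M\mid kG\otimes_{kN_i}kH$ for $i=1,2$. We put
\[F=-\otimes_AM,\qquad F'=-\otimes_BM^*.\]
\end{Notation}

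\begin{Lemma}\label{fusion}
\begin{enumerate}
\item The elements of $P\setminus(Q_1\cup Q_2)$ form one class of $K$. In both $G$ and $H$, they
are the non-identity elements of $P$ that are not conjugate to $z$.
\item The groups $G$ and $H$ have the same fusion system on $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) These are the $12$ regular unipotent elements of $P\leq H$. Each has a centraliser of order
$9$, and $|K|=9\cdot12$. The rest follows because $N_i$ is transitive on $Q_i\setminus\{1\}$ and
each group has two classes of elements of order $3$.

(ii) By Alperin's fusion theorem, it suffices to compare the normalisers of $P$ and of its
subgroups $R$ of order $9$. Those of $P$, $Q_1$ and $Q_2$ are $K$, $N_1$ and $N_2$. For any other
$R$, the conjugates of $z$ in $R$ generate $Z$, by (i). So both normalisers of $R$ equal $N_K(R)$.
\end{proof}

\begin{Lemma}\label{stable}
The bimodules $M$ and $M^*$ induce a stable equivalence of Morita type between $A$ and $B$.
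\end{Lemma}

\begin{proof}
We use Brou\'e's gluing theorem \cite[Theorem 6.3]{Bro94}, in the form
\cite[Lemma 4.1]{KL20}. As the fusion systems agree, it reduces the lemma to the following claim:
for $1\neq R\leq P$, the bimodule $M(\Delta R)$ induces a Morita equivalence between the principal
blocks of $kC_G(R)$ and $kC_H(R)$. Note that $M(\Delta R)$ is non-zero, and that it belongs to
these blocks by Brauer's third main theorem.

Let $x\in P$ have order $3$. The Brauer quotient of $kG\otimes_{kN_i}kH$ at
$\Delta\langle x\rangle$ is the permutation module on the fixed points of $(x,x)$ on the cosets of
$\Delta N_i$. The orbits of $C_G(x)\times C_H(x)$ on these points correspond to the $N_i$-classes
of elements $y$ with $(y,y)$ conjugate to $(x,x)$. The point stabilisers are conjugates of
$\Delta C_{N_i}(y)$. Up to conjugation in $N_1$ or $N_2$, there are two cases.

Suppose that $x\notin Q_1\cup Q_2$. By Lemma~\ref{fusion} there is one orbit. Since
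$C_H(x)=C_P(x)$, the quotient is $kC_G(x)$, viewed as a $(kC_G(x),kC_P(x))$-bimodule.
Now $C_G(x)$ is $3$-nilpotent with Sylow subgroup $C_P(x)$. So the principal block component of
this bimodule is indecomposable and induces a Morita equivalence. It must be
$M(\Delta\langle x\rangle)$.

Suppose that $x=z$, and let $\{i,j\}=\{1,2\}$. There are two orbits, corresponding to $y=z$ and
to an element $y\in Q_j\setminus Z$. The first gives the bimodule $kC$. It is indecomposable with
vertex $\Delta P$, because $P\unlhd C$ and $C_C(P)=Z$. For the second, $Q_j$ is a Sylow subgroup of
$C_{N_i}(y)$, and $y$ is conjugate to $z$ in $N_j$. So this orbit gives a summand $Y_j$ of
$k_{\Delta Q_j}\up^{C\times C}$. Every indecomposable summand of $Y_j$ has vertex $\Delta Q_j$,
since $Q_j\times Q_j\unlhd C\times C$ and $k_{\Delta Q_j}\up^{Q_j\times Q_j}$ is indecomposable
with that vertex. Taking both values of $i$, we obtain
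\[M(\Delta Z)\mid kC\oplus Y_1\qquad\text{and}\qquad M(\Delta Z)\mid kC\oplus Y_2.\]
The subgroups $\Delta Q_1$ and $\Delta Q_2$ are not conjugate in $C\times C$. Hence
$M(\Delta Z)\cong kC$ by the Krull--Schmidt theorem.

Finally, if $|R|\geq9$, then $Z\leq R$ and $M(\Delta R)\cong(kC)(\Delta R)\cong kC_C(R)$.
Here $C_C(R)=C_G(R)=C_H(R)$ is a $3$-group, so the claim holds.
\end{proof}

\begin{Lemma}\label{F}
The following statements hold.
\begin{enumerate}
\item The functors $F$ and $F'$ are exact and are adjoint on both sides. They commute with
$k$-duality, and take simple modules to indecomposable non-projective modules.
\item For $i=1,2$ we have $F(X)\mid X\dn_{N_i}\up^H$ and $F'(Y)\mid Y\dn_{N_i}\up^G$.
\item If $X$ is indecomposable and non-projective, then $F(X)=X_0\oplus\proj$, where $X_0$ is
indecomposable and the vertices of $X$ and $X_0$ have the same order. The same holds for $F'$.
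\item Let $S$ be a simple $A$-module, and let $T$ be a simple $B$-module with vertex $P$.
If $T\dn_{N_1}\mid S\dn_{N_1}$, then $F(S)\cong T$ and $F'(T)\cong S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The algebras are symmetric, and $M$ is self-dual and projective on each side. This gives all
but the last assertion, which is Lemma~\ref{Lin}.

(ii) This follows from $M\mid kG\otimes_{kN_i}kH$.

(iii) By (ii), neither functor increases the order of a vertex. Also $X\mid F'(X_0)$.

(iv) The module $F'(T)$ is indecomposable with vertex $P$. By (ii), it is a summand of
$S\otimes k_{N_1}\up^G$. As $N_G(P)\leq N_1$, the group $P$ fixes just one coset of $N_1$.
So $k_{N_1}\up^G=k\oplus U$, where $U\dn_P$ is a sum of modules induced from proper subgroups.
No summand of $S\otimes U$ has vertex $P$. Hence $F'(T)\cong S$, and $F(S)\cong T$ by (i).
\end{proof}

\section{Simple and projective modules over $A$ and $B$}\label{tables}

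\begin{Notation}\label{dec}
Simple modules and irreducible characters are named by their degrees. The facts listed here are
read from \cite{Atlas} and from the decomposition matrices \cite{JLPW95,Dec}.

The simple $A$-modules are $k$, $10_1$, $10_2$, $15$, $15^*$, $34$, $45_1$, $45_2$. All but $15$
and $15^*$ are self-dual. The simple $kG$-modules outside $A$ have dimension at least $45$.
The permutation character on $\Sigma_i$ is $1+\chi_{11,i}$, and $10_i$ is the heart of $k\Sigma_i$.
The character $\chi_{55,i}=\wedge^2\chi_{11,i}$ is irreducible, and
$\wedge^3\chi_{11,i}=\chi_{45}+\chi_{120}$ with $\chi_{45}$ outside $A$. Modulo $3$,
\begin{align*}
\chi_{55,i}&=10_i+45_i,\qquad\qquad\chi_{120}=15+15^*+45_1+45_2,\\
\chi_{176}&=2k+10_1+10_2+15+15^*+34+45_1+45_2,
\end{align*}
and no other irreducible character involves $45_1$ or $45_2$.

The simple $B$-modules are $k$, $3$, $3^*$, $6$, $6^*$, $7$, $15$, $15^*$. The only other simple
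$kH$-module is the projective Steinberg module $27$. We take $3=V$ to be the space of linear forms
in $x_1,x_2,x_3$, and $6=W$ to be the space of quadratic forms. The irreducible characters of
degree at most $13$ are $1$, $\chi_{12}$ and $\chi_{13}$, and modulo $3$
\[\chi_{12}=6+6^*,\qquad\chi_{13}=3+3^*+7.\]
Exactly three irreducible characters involve $6$. They have degrees $12$, $16$ and $26$, and
contain $(6,6^*)$ with multiplicities $(1,1)$, $(1,0)$ and $(1,1)$. Every non-zero projective
$B$-module has dimension at least $54$.

We put $J_A=\{45_1,45_2\}$ and $J_B=\{6,6^*\}$.
\end{Notation}

Brauer reciprocity now gives the only Cartan numbers we need.

\begin{Lemma}\label{Cartan}
Let $J$ be $J_A$ or $J_B$, and let $S\in J$. As composition factors of $P(S)$, the module $S$
occurs three times and the other member of $J$ twice. In particular $\ell_J(P(S))=5$.\qed
\end{Lemma}

\section{The images $F(k)$, $F(15)$, $F(15^*)$ and $F(34)$}\label{four}

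\begin{Notation}
Let $\mathcal G\subset\mathbb F_3^{\Sigma_1}$ be the ternary Golay code, of dimension $6$ and
minimum weight $6$. Its group $\widehat G$ of monomial automorphisms acts faithfully on it, and
$\widehat G/\{\pm1\}=G$ \cite[Chapter 10]{CS99}. We also write $\mathcal G$ for
$k\otimes\mathcal G$. For a $6$-dimensional module $X$, let $\mathcal E(X)$ be the space of linear
endomorphisms of trace zero modulo the scalars. As $-1$ acts trivially on $\wedge^2\mathcal G$ and
$\mathcal E(\mathcal G)$, both are $kG$-modules.
\end{Notation}

\begin{Lemma}\label{Golay}
As $kN_1$-modules, $\wedge^2\mathcal G\cong\wedge^2W$ and
$\mathcal E(\mathcal G)\cong\mathcal E(W)$.
\end{Lemma}

\begin{proof}
We work over $\mathbb F_3$. Delete the three coordinates stabilised by $N_1$. As the minimum weight
is $6$, this embeds $\mathcal G$ in the space of functions on the affine plane.
Let $\widehat N$ be the preimage of $N_1$ in $\widehat G$. The group $O_3(\widehat N)\cong Q_1$
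permutes the nine coordinates regularly. After changing the signs of some basis vectors, it acts
by translations. Then $\widehat N$ preserves the line of constant functions, so each of its
elements acts as an affine transformation times a global sign.

Write functions as polynomials in $x_1,x_2$ with exponents at most $2$. If $f$ has degree $d>0$,
then the difference of $f$ and one of its translates has degree $d-1$. Since $\dim\mathcal G>3$,
the image of $\mathcal G$ therefore contains polynomials of degrees $2$, $1$ and $0$.
The homogeneous polynomials of each of these degrees form a simple $\GL_2(3)$-module. So the image
contains all polynomials of degree at most $2$, and by dimension it contains nothing else.
Setting $x_3=1$ identifies $W$ with the same space. Thus $\mathcal G$ and $W$ differ on
$\widehat N$ by a character with values $\pm1$, which cancels in $\wedge^2$ and in $\mathcal E$.
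\end{proof}

\begin{Lemma}\label{simple}
\begin{enumerate}
\item The $kG$-modules $\wedge^2\mathcal G$ and $\mathcal E(\mathcal G)$ are simple.
\item The $kH$-module $\wedge^2W$ is simple with vertex $P$, and $\mathcal E(W)\cong7\oplus27$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We evaluate Brauer characters at an element of order $5$. Since $3$ has order $4$ modulo $5$,
its eigenvalues on $\mathcal G$ are $1$, $1$ and the four primitive fifth roots of unity.
So the value is $0$ on $\wedge^2\mathcal G$ and $-1$ on $\mathcal E(\mathcal G)$. The simple
modules of dimension less than $34$ are $k$, with value $1$, and $10_1$, $10_2$, $15$, $15^*$, with
value $0$. Hence $\mathcal E(\mathcal G)$ is simple, and $\wedge^2\mathcal G$ has no trivial
composition factor. As $10\nmid15$, the latter is simple too.

(ii) The module $\wedge^2W$ has highest weight $(2,1)$, and the simple module of that weight has
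dimension $15$ \cite{Hum06}. By Weyl's character formula, $W\otimes W^*$ has the same composition
factors as $27\oplus(V\otimes V^*)$. These are $27$, $7$, $k$, $k$, which gives the assertion on
$\mathcal E(W)$.

On a simple module in defining characteristic the fixed space of $P$ is a line \cite{Hum06}, so
$(\wedge^2W)\dn_P$ is indecomposable. If the vertex were not $P$, this restriction would be
relatively projective for a maximal subgroup $R\lhd P$. As $P$ is generated by transvections, some
transvection lies in $P\setminus R$, and it would act freely. But a transvection has Jordan blocks
of sizes $3,2,1$ on $W$, and hence a block of size $1$ on $\wedge^2W$.
\end{proof}

We choose the labels so that $15=\wedge^2\mathcal G$ for $G$ and $15=\wedge^2W$ for $H$.

\begin{Lemma}\label{fourimages}
We have $F(k)\cong k$, $F(15)\cong15$, $F(15^*)\cong15^*$ and $F(34)\cong7$, and $F'$ reverses
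these correspondences.
\end{Lemma}

\begin{proof}
The $B$-modules $k$ and $7$ have vertex $P$ because their dimensions are prime to $3$.
So do $15$ and $15^*$, by Lemma~\ref{simple}. By Lemmas~\ref{Golay} and~\ref{simple}, the two
modules $15$ agree on $N_1$, and $7\dn_{N_1}\mid34\dn_{N_1}$. Now apply Lemma~\ref{F}(iv).
\end{proof}

\section{The images $F(10_1)$ and $F(10_2)$}\label{ten}

\begin{Notation}
Fix $i\in\{1,2\}$, and write $N=N_i$, $Q=Q_i$ and $\Sigma=\Sigma_i$. Let $\Sigma'$ and $\Sigma''$
be the $N$-orbits on $\Sigma$ of sizes $3$ and $9$. Let $\varepsilon$ be the sign character of $N$
on $\Sigma'$. The $kN$-module $k\Sigma'$ is uniserial with factors $k,\varepsilon,k$, and has
vertex $Q$. Put $Y=k\Sigma'\up^H$, a transitive permutation module of dimension $39$.
\end{Notation}

\begin{Lemma}\label{Y}
\begin{enumerate}
\item We have $k_N\up^H=k\oplus D$, where $D$ is uniserial of length $2$ with factors $6$ and $6^*$
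in some order. The composition factors of $\varepsilon\up^H$ are $3$, $3^*$, $7$.
\item We have $F(k\Sigma)\cong Y$, and $F(10_i)$ is the heart of $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The action of $H$ on the $13$ cosets of $N$ is $2$-transitive. So $D$ is a reduction of
$\chi_{12}$ and $\End_{kH}(D)=k$. The module $\varepsilon\up^H$ is a reduction of a character of
degree $13$ with no trivial constituent, and this must be $\chi_{13}$.

(ii) The group $Q$ consists of the transvections with a given axis or a given centre, together
with $1$. It therefore meets its other $H$-conjugates trivially. By the Green correspondence, $Y$
is the sum of an indecomposable module and a projective one. By (i) it lies in $B$, and $39<54$.
So $Y$ is indecomposable.

The module $k\Sigma$ is indecomposable, as its endomorphism ring is local. Its vertices have order
at least $9$, as $Q$ fixes a point. By Lemma~\ref{F}(ii) we have
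$F(k\Sigma)\mid Y\oplus k\Sigma''\up^H$, and the summands of $k\Sigma''\up^H$ have vertices of
order at most $3$. Hence $F(k\Sigma)=Y\oplus\proj$ by Lemma~\ref{F}(iii).

Suppose that $P(T)\mid F(k\Sigma)$ for a simple module $T$. The space
$\Hom_B(F(k\Sigma),k)\cong\Hom_A(k\Sigma,k)$ is one-dimensional, and $Y$ has a trivial quotient.
So $T\neq k$. Now $F(k\Sigma)$ has a filtration with factors $k$, $F(10_i)$, $k$. As $P(T)$ has no
trivial quotient or submodule, it embeds in $F(10_i)$. This contradicts Lemma~\ref{F}(i).
Thus $F(k\Sigma)\cong Y$. The same filtration identifies $F(10_i)$ with the heart of $Y$.
\end{proof}

\begin{Lemma}\label{tenimages}
The modules $F(10_1)$ and $F(10_2)$ are $J_B$-quotients of $P(6)$ and $P(6^*)$, in some order.
\end{Lemma}

\begin{proof}
Put $E=F(10_i)$. By Lemma~\ref{Y}, the module $E$ is self-dual and has a filtration with factors
$D$, $\varepsilon\up^H$, $D$. So $\ell_{J_B}(E)=4$, and $\tp D$ is the only member of $J_B$ that
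can occur in $\tp E$. For $T\in\{k,7,15,15^*\}$ we have
$\Hom_B(E,T)\cong\Hom_A(10_i,F'(T))=0$, by Lemma~\ref{fourimages}.

The group $N$ is transitive on $\Sigma'\times\Sigma''$. The stabiliser of a pair $(a,b)$ is a Sylow
$2$-subgroup of $N$, so it contains an element $s$ of order $8$. The $kN$-module $10_i$ is generated
by the image of $a-b$, which is fixed by $s$. By Lemma~\ref{F}(ii), every simple $B$-module $T$
therefore satisfies
\[\dim\Hom_B(E,T)\leq\dim\Hom_{kN}(10_i,T)\leq\dim T^{\langle s\rangle}.\]
The eigenvalues of $s$ on $V$ are $\zeta$, $\zeta^3$, $-1$, for a primitive eighth root of unity
$\zeta$. So the last dimension is $0$ for $T\in\{3,3^*\}$ and $1$ for $T\in\{6,6^*\}$.

It follows that $\tp E$ is simple and lies in $J_B$. By self-duality, so does $\soc E$.
By Lemma~\ref{Cartan}, $E$ is a $J_B$-quotient of $P(6)$ or $P(6^*)$. Since
$F(10_1)\not\cong F(10_2)$, Lemma~\ref{tilt}(i) shows that both cases occur.
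\end{proof}

\section{The preimages $F'(3)$ and $F'(3^*)$}\label{three}

\begin{Notation}
In this section $J=J_A$. Choose orthogonal idempotents $e_1,e_2\in A$ with $e_iA\cong P(45_i)$.
Put $e=e_1+e_2$ and $\Lambda=eAe$, a symmetric algebra. For an $A$-module $X$, the
$\Lambda$-module $Xe$ has length $\ell_J(X)$.
\end{Notation}

If $X$ and $X'$ are $J$-bounded, then restriction gives an isomorphism
\begin{equation}\label{ff}
\Hom_A(X,X')\cong\Hom_\Lambda(Xe,X'e).
\end{equation}
Indeed, the map $Xe\otimes_\Lambda eA\to X$ is onto and its kernel is killed by $e$, while $X'$
has no non-zero submodule killed by $e$. In particular, if $X$ is $J$-bounded, then the top and
socle of $Xe$ are $(\tp X)e$ and $(\soc X)e$.

\begin{Lemma}\label{L}
There is an $A$-module $L$ with $\tp L\cong\soc L\cong45_1$, whose composition factors in $J$ are
$45_1$, $45_1$, $45_2$.
\end{Lemma}

\begin{proof}
Let $\varepsilon$ be the sign character of $N_1$ from Section~\ref{ten}. Let $L$ be the component
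in $A$ of $\wedge^3(k\Sigma_1)\cong\varepsilon\up^G$. It is a self-dual $3$-permutation module with
character $\chi_{55,1}+\chi_{120}$. So its composition factors are $10_1$, $15$, $15^*$, $45_1$,
$45_1$, $45_2$.

Direct summands of $L$ lift to characteristic zero, so they have dimension $55$, $120$ or $175$.
Thus $L$ has no simple summand, and $\soc L\subseteq\rad L$. A self-dual simple module that occurs
$m$ times in $\tp L$ also occurs $m$ times in $\soc L$, and hence at least $2m$ times in $L$.
So $\tp L$ contains neither $10_1$ nor $45_2$, and contains $45_1$ at most once.
By Lemma~\ref{Golay},
\[\Hom_{kG}(\varepsilon\up^G,\wedge^2\mathcal G)\cong\Hom_{kN_1}(\varepsilon,\wedge^2W)
\cong\Hom_{kH}(\varepsilon\up^H,\wedge^2W).\]
This is zero because $13<15$, and the same argument applies to $15^*$.
Hence $\tp L\cong45_1$, and the socle is its dual.
\end{proof}

\begin{Lemma}\label{Nakayama}
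The $\Lambda$-modules $e_1\Lambda$ and $e_2\Lambda$ are uniserial of length $5$, and the two simple
modules alternate in their composition series.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L}, the module $Le$ is uniserial with factors $45_1e$, $45_2e$, $45_1e$. So there are
$b\in e_1\Lambda e_2$ and $c\in e_2\Lambda e_1$ such that $bc$ does not annihilate $Le$.
As $Le$ is a proper quotient of $e_1\Lambda$, it follows that $bc\notin\soc(e_1\Lambda)$.

By Lemma~\ref{Cartan}, $e_1\Lambda e_1$ is a local symmetric algebra of dimension $3$. It is
therefore isomorphic to $k[x]/(x^3)$, and its socle is $\soc(e_1\Lambda)$. The element $bc$ is in
its radical but not in its socle. Hence $(bc)^2$ spans $\soc(e_1\Lambda)$. For a symmetrising form
$\lambda$ of $\Lambda$ we get $\lambda((cb)^2)=\lambda((bc)^2)\neq0$.
Thus $bcbc$ and $cbcb$ are both non-zero, so each $e_i\Lambda$ has Loewy length at least $5$.
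Each has length $5$ by Lemma~\ref{Cartan}, and the assertion follows.
\end{proof}

So $\Lambda$ is a Nakayama algebra, and every indecomposable $\Lambda$-module is a quotient of
$e_1\Lambda$ or $e_2\Lambda$.

\begin{Lemma}\label{threeimages}
The modules $F'(3)$ and $F'(3^*)$ are $J_A$-submodules of $P(45_1)$ and $P(45_2)$, in some order.
\end{Lemma}

\begin{proof}
Put $X=F'(3)$, so that $X^*\cong F'(3^*)$. Both modules are indecomposable and non-projective.
Let $S\notin J$ be a simple $A$-module. By Lemmas~\ref{fourimages} and~\ref{tenimages}, the module
$3$ occurs in neither the top nor the socle of $F(S)$. By adjunction, $S$ occurs in neither the
socle nor the top of $X$. So $X$ is $J$-bounded, and so is $X^*$.

By \eqref{ff}, the module $Xe$ is indecomposable, and hence uniserial. Therefore $X$ has a simple
top and a simple socle. Put $\ell=\ell_J(X)=\ell_J(X^*)$. As $X$ is a proper quotient of some
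$P(45_i)$, we have $1\leq\ell\leq4$. The modules $45_i$ are self-dual, so $\tp X^*\cong\soc X$ and
$\soc X^*\cong\tp X$.

Suppose that $\ell$ is odd. Then $\tp X\cong\soc X$, so $Xe$ and $X^*e$ have the same top and the
same length. They are isomorphic, and \eqref{ff} gives $X\cong X^*$. This is impossible, since
$3\not\cong3^*$.

Suppose that $\ell=2$. The map $\varphi\colon X\twoheadrightarrow\tp X\cong\soc X^*\hookrightarrow
X^*$ is non-zero on $Xe$. Since $\Hom_B(3,3^*)=0$ and $F'$ is a stable equivalence, $\varphi$
factors through $P(X^*)\to X^*$. The module $P(X^*)e$ is uniserial of length $5$. In it, the image
of $Xe$ has length at most $2$, while the kernel of the map to $X^*e$ has length $3$.
So $\varphi$ vanishes on $Xe$, a contradiction.

Hence $\ell=4$, and $\soc X\not\cong\tp X\cong\soc X^*$. By Lemma~\ref{Cartan}, the embeddings of
$X$ and $X^*$ in their injective hulls give the result.
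\end{proof}

\section{Proofs of the theorem and the corollary}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{threeimages} and~\ref{tilt}(iii), there is a two-sided tilting complex of
$(A_1,A)$-bimodules, for some symmetric algebra $A_1$, which takes the simple $A_1$-modules to
\[k,\quad15,\quad15^*,\quad34,\quad10_1,\quad10_2,\quad F'(3),\quad F'(3^*)\]
up to stable isomorphism. By Lemmas~\ref{tenimages} and~\ref{tilt}(ii), there is likewise one of
$(B_1,B)$-bimodules which takes the simple $B_1$-modules to
\[k,\quad15,\quad15^*,\quad7,\quad F(10_1),\quad F(10_2),\quad3,\quad3^*.\]
By Lemmas~\ref{stable} and~\ref{fourimages}, the functor $F$ takes the first list to the second, up
to stable isomorphism. Lemma~\ref{lift} now provides a complex $X^\bullet$ with the required
homotopy equivalences. Each indecomposable summand of its terms is either projective or the Scott
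module $M$. So $X^\bullet$ is splendid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{HH}]
A two-sided tilting complex induces an isomorphism of Hochschild cohomology that preserves the
Gerstenhaber bracket \cite{Kel04}.
\end{proof}

\begin{Remark}
By \cite[Theorem 5.2]{Ric96}, the equivalence lifts to a complete discrete valuation ring of
characteristic zero with residue field $k$.
\end{Remark}

\begin{thebibliography}{JLPW95}

\bibitem[AE]{AE} J.~An and C.~W.~Eaton, Morita equivalence classes of blocks with extraspecial
defect groups $p_+^{1+2}$, arXiv:2310.02150.

\bibitem[Atlas]{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[Bro85]{Bro85} M.~Brou\'e, On Scott modules and $p$-permutation modules: an approach through
the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985), 401--408.

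\bibitem[Bro94]{Bro94} M.~Brou\'e, Equivalences of blocks of group algebras, in \emph{Finite
Dimensional Algebras and Related Topics}, Kluwer, Dordrecht, 1994, 1--26.

\bibitem[CS99]{CS99} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices and Groups},
3rd ed., Springer, New York, 1999.

\bibitem[Dec]{Dec} Decomposition matrices of $M_{12}$ and $L_3(3)$ modulo $3$,
\texttt{www.math.rwth-aachen.de/homes/Thomas.Breuer/ctbllib/dec}.

\bibitem[Dug15]{Dug15} A.~Dugas, Torsion pairs and simple-minded systems in triangulated categories,
Appl. Categ. Structures 23 (2015), 507--526.

\bibitem[Hol03]{Hol03} M.~Holloway, Brou\'e's conjecture for the Hall--Janko group and its double
cover, Proc. London Math. Soc. 86 (2003), 109--130.

\bibitem[HX18]{HX18} W.~Hu and C.~C.~Xi, Derived equivalences and stable equivalences of Morita
type, II, Rev. Mat. Iberoam. 34 (2018), 59--110.

\bibitem[Hum06]{Hum06} J.~E.~Humphreys, \emph{Modular Representations of Finite Groups of Lie Type},
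Cambridge University Press, 2006.

\bibitem[JLPW95]{JLPW95} C.~Jansen, K.~Lux, R.~Parker and R.~Wilson, \emph{An Atlas of Brauer
Characters}, Clarendon Press, Oxford, 1995.

\bibitem[Kel04]{Kel04} B.~Keller, Hochschild cohomology and derived Picard groups, J. Pure Appl.
Algebra 190 (2004), 177--196.

\bibitem[Kos87]{Kos87} S.~Koshitani, The Loewy structure of the projective indecomposable modules for
$\SL(3,3)$ and its automorphism group in characteristic $3$, Comm. Algebra 15 (1987), 1215--1253.

\bibitem[KL20]{KL20} S.~Koshitani and C.~Lassueur, Splendid Morita equivalences for principal
$2$-blocks with dihedral defect groups, Math. Z. 294 (2020), 639--666.

\bibitem[KO26]{KO26} S.~Koshitani and T.~Okuyama, The Mathieu group ${\sf M}_{12}$ vs $\SL_3(3)$ in
characteristic $3$, arXiv:2607.15825.

\bibitem[KW99]{KW99} S.~Koshitani and K.~Waki, The Green correspondents of the Mathieu group $M_{12}$
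in characteristic $3$, Comm. Algebra 27 (1999), 37--66.

\bibitem[Lin96]{Lin96} M.~Linckelmann, Stable equivalences of Morita type for self-injective algebras
and $p$-groups, Math. Z. 223 (1996), 87--100.

\bibitem[Mur23]{Mur23} W.~Murphy, The Lie algebra structure of the first Hochschild cohomology of the
blocks of the sporadic Mathieu groups, J. Group Theory 26 (2023).

\bibitem[Oku97]{Oku97} T.~Okuyama, Some examples of derived equivalent blocks of finite groups,
preprint, 1997.

\bibitem[Ric89]{Ric89} J.~Rickard, Morita theory for derived categories, J. London Math. Soc. 39
(1989), 436--456.

\bibitem[Ric91]{Ric91} J.~Rickard, Derived equivalences as derived functors, J. London Math. Soc. 43
(1991), 37--48.

\bibitem[Ric96]{Ric96} J.~Rickard, Splendid equivalences: derived categories and permutation modules,
Proc. London Math. Soc. 72 (1996), 331--358.

\bibitem[Ric02]{Ric02} J.~Rickard, Equivalences of derived categories for symmetric algebras,
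J. Algebra 257 (2002), 460--481.

\bibitem[Usa01]{Usa01} Y.~Usami, Principal blocks with extra-special defect groups of order $27$,
Adv. Stud. Pure Math. 32 (2001), 413--421.

\end{thebibliography}

\end{document}
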